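\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{\textbf{Sawtooth profiles and their branching\\
in a three dimensional smectic A cell}}
\author{Claude}
\date{Autonomous unpublished manuscript}

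\begin{document}
\maketitle

\begin{abstract}
Garc\'{\i}a-Cervera, Giorgi and Joo proved that minimizers of the de Gennes
energy in a magnetic field of strength $\sigma/\e$ converge to a sawtooth as
$\e\to0$, assuming that the director and the layer displacement do not vary
across the cell. We remove this assumption. An explicit calibration shows that,
for every $\sigma>0$, no three dimensional wall is cheaper than the one
dimensional chevron wall. If only the mean number of layers is prescribed,
minimizers therefore converge to the same sawtooth. If the layers are anchored
at the plates, they do not. In that case the teeth have width of order
$\e^{1/3}$ and branch towards the plates, and the minimal energy is of order
$\e^{-1/3}$. We find the sharp asymptotics of the energy and of the mean width
of the teeth, uniformly for $\e^{1/2}\ll\sigma\ll\e^{-2}$, in terms of a single
universal constant.
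\end{abstract}

\section{Introduction}
Consider a stack of smectic A layers lying flat between two plates. A magnetic
field parallel to the plates favors a tilt of the molecules, and tilting them
forces the layers to bend. Beyond a critical field the stack buckles. This is
the Helfrich-Hurault effect, and in experiments the smooth undulation sharpens
into a zigzag when the field is raised further \cite{IL}.

In the de Gennes model, the ratio $\e$ of the penetration length to the cell
thickness is small. Buckling begins at a dimensionless field strength of order
one. The onset was analyzed in two dimensions by Garc\'{\i}a-Cervera and Joo
\cite{GJ}, and in three dimensions, for negative magnetic anisotropy, by
Contreras \emph{et al.} \cite{CGGJ}. Fields of strength $\sigma/\e$ were studied
by Garc\'{\i}a-Cervera, Giorgi and Joo \cite{GGJ}. They take the director and
the layer displacement to be independent of the coordinate $z$ normal to the
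plates, and prove that minimizers converge to a sawtooth with two corners per
period \cite[Theorem 2.1]{GGJ}. Their ansatz gives the energy a Modica-Mortola
structure. It also discards the boundary conditions at the plates.

Here we treat the three dimensional energy without the ansatz. The first
difficulty is that the compression of the layers can now vary, and can cancel
part of the double well potential. It is then unclear whether the one
dimensional wall is optimal. In related micromagnetic models it is not, because
cross-tie or zigzag walls are cheaper \cite{ARS,IMo}. We prove that it is
optimal for every $\sigma>0$. The proof uses a calibration, or entropy, in the
sense of Jin and Kohn \cite{JK}. This method was developed for circle valued
maps by Rivi\`ere and Serfaty \cite{RS}, for sphere valued maps of two variables
by Ignat and Merlet \cite{IMe}, and for divergence-free fields in any dimension
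by Ignat and Monteil \cite{IMn}. Novack and Yan \cite{NY} applied it to a three
dimensional smectic energy in the small slope approximation, where there is no
independent director. For directors in the $xz$-plane our calibration is a
variant of the one in \cite{RS}. The new point is its extension to the whole
sphere and to three variables. It yields the theorem of \cite{GGJ} for all
configurations with the correct mean number of layers
(Theorem~\ref{thm:free}).

We then impose strong anchoring at the plates, as in the simulations of
\cite{GGJ}, and find that the two-corner sawtooth is no longer selected. Let
$\alpha$ be the preferred tilt and $\gamma$ the wall energy, both explicit
functions of $\sigma$. Theorem~\ref{thm:anch} states that the minimal excess
energy per unit area of the plates is
\[
 (K+o(1))\,\frac{\gamma}{\lambda},\qquad
 \lambda=\Big(\frac{\gamma\,\e}{(1-\cos\alpha)\sin^2\alpha}\Big)^{1/3},
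\]
and that the mean distance between corners is $3\lambda/K$. The number $K$ is
the minimal energy per unit length in the model of twin branching of Kohn and
M\"uller \cite{KM}, whose minimizers were studied further by Conti
\cite{Conti}. The result holds for fixed $\sigma$, and uniformly for
$\e^{1/2}\ll\sigma\ll\e^{-2}$. The plan of passing to a sharp interface problem
by an anisotropic rescaling, and then to its energy per unit area, is that of
Otto and Viehmann \cite{OV} for uniaxial ferromagnets. We do not compute $K$,
and we do not consider the Chen-Lubensky energy.

Section~\ref{sec:dG} presents the model, states the calibration, and proves
convergence to the sawtooth. Section~\ref{sec:anch} deals with anchored layers.
The appendix contains the construction of the calibration and an approximation
lemma.

\section{The de Gennes model}\label{sec:dG}
Fix $l>0$, and let $\TT=\R^2/(2l\Z)^2$ and $\Omega=\TT\times(-1,1)$. As in
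\cite{GGJ}, the smectic density is constant and the nondimensional energy is
\[
 \mathcal G(\varphi,\bn)=\int_\Omega\Big(\e|\nabla\bn|^2
 +\frac1\e|\nabla\varphi-\bn|^2-\frac\sigma\e\,n_1^2\Big).
\]
The layers are the level sets of $\varphi=z-g$, and $\bn\in\Sp$ is the director.
Both $g$ and $\bn$ depend on $(x,y,z)$. We fix the mean number of layers by
working in
\[
 \cY=\Big\{(\bn,g)\in W^{1,2}(\Omega,\Sp)\times W^{1,2}(\Omega):
 \int_\Omega g_z=0\Big\}.
\]
Define $\alpha\in(0,\pi/2)$ and the constants $A,B,a$ by
\[
 A=\cos\alpha=\frac1{1+\sigma},\qquad B=1-A=\sigma A,\qquad a=\sin\alpha .
\]
We write $\nabla'=(\partial_y,\partial_z)$, $\dv'$ for the corresponding
divergence, and
\[
 \bk=(0,1),\qquad \bv=(n_2,n_3-A).
\]
Expanding the squares, and using $|\bn|=1$ and $\int_\Omega g_z=0$, we find that
$\mathcal G=E_\e-\sigma B|\Omega|/\e$ on $\cY$, where
$E_\e(\bn,g)=\int_\Omega e_\e$ and
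\begin{align}
 e_\e&=\e|\nabla\bn|^2+\frac1\e\Big[(g_x+n_1)^2+|\nabla'g+\bv|^2
 +\sigma|\bv|^2\Big]\label{e1}\\
 &=\e|\nabla\bn|^2+\frac1\e\Big[(g_x+n_1)^2+B|\nabla'g|^2
 +\frac1A|\bv+A\nabla'g|^2\Big].\label{e2}
\end{align}
On pairs independent of $z$, $E_\e$ is twice the functional $F_\e$ of
\cite{GGJ}. The wells are $\bn^\pm=(\pm a,0,A)$. Let $s=1$ where $n_1\ge0$ and
$s=-1$ elsewhere. Since $|n_1^2-a^2|=|A^2-n_2^2-n_3^2|\le2|\bv|$, we have
\begin{equation}\label{basic}
 |n_1-sa|\le\frac{2|\bv|}{a},\qquad
 \max\big\{|g_x+n_1|,\,|\nabla'g|,\,|\bv|\big\}^2\le\frac{\e\,e_\e}{B}.
\end{equation}

The energy per unit area of the one dimensional wall in \cite{GGJ} is
\[
 \gamma=2c_0=\frac{a^3}{\sqrt A}\,\bar\gamma(a),\qquad
 c_0=\frac2{\sqrt A}(\sin\alpha-\alpha\cos\alpha).
\]
The function $\bar\gamma(a)=4(\sin\alpha-\alpha\cos\alpha)/\sin^3\alpha$ extends
to a positive continuous function of $a\in[0,1]$. By a \emph{profile} we mean a
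smooth odd function $T$ with $T'>0$ on some interval $(-\xi_0,\xi_0)$ and
$|T|=1$ outside it. The wall
\[
 n_1=-g_x=aT(x/\omega),\qquad n_2=0,\quad n_3>0,\qquad \omega=\e\sqrt A/a,
\]
with $g=g(x)$, has energy $a^3A^{-1/2}J_a(T)$ per unit area, where
\[
 J_a(T)=\int_{-\xi_0}^{\xi_0}\bigg[\frac{T'^2}{1-a^2T^2}
 +\Big(\frac{1-T^2}{\sqrt{1-a^2T^2}+A}\Big)^2\bigg]d\xi .
\]
The usual one dimensional Modica-Mortola argument gives
\begin{equation}\label{profile}
 \inf_T J_a(T)=\bar\gamma(a)\qquad\text{for every }a\in[0,1].
\end{equation}

The same argument does not give a sharp lower bound in three dimensions.
Minimizing \eqref{e1} pointwise in $\nabla g$ leaves only the potential
$\sigma|\bv|^2$, which yields $\sqrt B\,\gamma$ in place of $\gamma$. The next
proposition recovers the missing factor. It is proved in
subsection~\ref{app:cal}. Throughout, $C$ denotes universal constants.

\begin{proposition}[Calibration]\label{prop:cal}
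For every $\sigma>0$ there are Lipschitz maps $P:\Sp\to\R^2$ and
$\Psi,\Lambda:\Sp\to\R$, with $\Lambda(\bn^+)=\Lambda(\bn^-)$ and
\begin{equation}\label{calbounds}
 |P|\le Ca,\qquad |\Lambda|\le Ca|n_1|,\qquad
 |\Psi-sc_0|\le C\frac{c_0}{a^2}|\bv|,
\end{equation}
such that for every $\e>0$ and every pair $(\bn,g)$ of class $W^{1,2}$ the field
\[
 \Sigma=\Big(\Psi(\bn)+2P(\bn)\cdot\nabla'g,\;\;
 \Lambda(\bn)\bk-2(g_x+n_1)P(\bn)\Big)\in\R\times\R^2
\]
has its distributional divergence in $L^1$, and $|\dv\Sigma|\le e_\e$ a.e.
\end{proposition}

A \emph{sawtooth} is a continuous, piecewise affine function of one variable
with slopes $\pm1$. If $u(\cdot,y,z)$ is a sawtooth, $N_u(y,z)$ denotes the
number of its corners. We state compactness in a form that also serves in
section~\ref{sec:anch}. The proof is a div-curl argument with the truncation of
Boccardo and Murat \cite{BM}.

\begin{proposition}[Compactness]\label{prop:cpt}
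Let $D$ be $\Omega$ or an open box, and let $u_j\rightharpoonup u$ in
$W^{1,2}(D)$. Suppose that $s_j:D\to\{\pm1\}$ and $Z_j:D\to\R^3$ satisfy
\[
 \partial_1u_j+s_j\to0\quad\text{and}\quad Z_j-\tfrac12s_j\be_1\to0
 \quad\text{in }L^2(D),\qquad |\dv Z_j|\le f_j,
\]
with $f_j$ bounded in $L^1(D)$. Then $\partial_1u_j\to\partial_1u$ in $L^2(D)$,
the function $u(\cdot,y,z)$ is a sawtooth for a.e.\ $(y,z)$, and
\[
 \liminf_{j\to\infty}\int_Df_j\ge\iint N_u\,dy\,dz .
\]
If also $f_j\ge|\nabla'u_j|^2$, then $\int_D|\nabla'u|^2$ can be added to the
right hand side.
\end{proposition}

\begin{proof}
We have $s_j\rightharpoonup-\partial_1u$, so $|\partial_1u|\le1$. Let
$\phi\in C_c^\infty(D)$ with $0\le\phi\le1$, and let $\chi_\delta$ be the
truncation at the levels $\pm\delta$. Then
\[
 \Big|\int_D Z_j\cdot\nabla\big(\phi\,\chi_\delta(u_j-u)\big)\Big|
 \le\delta\int_Df_j .
\]
Since $u_j\to u$ in $L^2$, the integral on the left equals
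\[
 \frac12\int_{\{|u_j-u|<\delta\}}\phi\,s_j(-s_j-\partial_1u)+o(1)
 =-\frac12\int_D\phi\,\big(1-(\partial_1u)^2\big)+o(1).
\]
Letting $j\to\infty$ and then $\delta\to0$ gives $|\partial_1u|=1$ a.e. Hence
$s_j$ and $\partial_1u_j$ converge strongly in $L^2$.

Along a subsequence realizing the lower limit, $f_j$ converges weakly$^*$ to a
measure $\mathfrak m$ on $D$. Since $Z_j\to-\frac12\partial_1u\,\be_1$, we get
$\frac12|\partial_1^2u|\le\mathfrak m$. By slicing
\cite[Theorem 3.103]{AFP}, $\partial_1u(\cdot,y,z)$ has bounded variation for
a.e.\ $(y,z)$, and $|\partial_1^2u|$ is the integral of the variation measures
of these slices. Thus a.e.\ slice of $u$ is a sawtooth, and
$\frac12|\partial_1^2u|$ has mass $\iint N_u$ and is singular with respect to
Lebesgue measure. If $f_j\ge|\nabla'u_j|^2$, then $\mathfrak m$ also dominates
$|\nabla'u|^2\,dx\,dy\,dz$, and so it dominates the sum of these two mutually
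singular measures.
\end{proof}

For the rest of this section $\sigma$ is fixed. Let $\mathcal A$ be the set of
pairs $(\bn,g)$ such that $g=g(x)$, $g/a$ is a $2l$-periodic sawtooth, and
$\bn=(-g',0,A)$. If $g$ has $N$ corners per period, set
$E_0(\bn,g)=4l\gamma N$. The next two lemmas say that $E_0$, extended by
$+\infty$, is the $\Gamma$-limit of $E_\e$.

\begin{lemma}[Lower semi-continuity]\label{lem:lsc}
Let $\e_j\to0$, and let $(\bn_j,g_j)\in\cY$ have bounded energies, with
$\int_\Omega g_j=0$. Then a subsequence converges in $L^2\times W^{1,2}$ to some
$(\bn,g)\in\mathcal A$, and along it
$\liminf E_{\e_j}(\bn_j,g_j)\ge E_0(\bn,g)$.
\end{lemma}

\begin{proof}
By \eqref{basic}, the functions $\nabla'g_j$, $\bv_j$, $(\bn_j)_1-s_ja$ and
$\partial_xg_j+s_ja$ tend to zero in $L^2$. So a subsequence of $u_j=g_j/a$
converges weakly in $W^{1,2}$ to a function of $x$ alone. By
Proposition~\ref{prop:cal}, we can apply Proposition~\ref{prop:cpt} with
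$Z_j=(\Sigma_j-\Lambda(\bn^+)\be_3)/\gamma$ and $f_j=e_{\e_j}/\gamma$.
\end{proof}

\begin{lemma}[Construction]\label{lem:rec}
Every $(\bn,g)\in\mathcal A$ is the limit in $L^2\times W^{1,2}$ of pairs
$(\bn_\e,g_\e)\in\cY$ that depend only on $x$ and satisfy
$E_\e(\bn_\e,g_\e)\to E_0(\bn,g)$.
\end{lemma}

\begin{proof}
This is the upper bound of \cite{GGJ}. Let $g_\e$ be the convolution of $g$ with
$T'(x/\omega)/(2\omega)$, and let $\bn_\e=(-g_\e',0,(1-g_\e'^2)^{1/2})$. For
small $\e$ the energy is $4lNa^3A^{-1/2}J_a(T)$. Now use \eqref{profile} and a
diagonal argument.
\end{proof}

\begin{theorem}\label{thm:free}
Let $\sigma>0$, and let $\cY'\subset\cY$ contain all pairs that depend only on
$x$. Let $(\bn_\e,g_\e)$ minimize $E_\e$ in $\cY'$ up to an error $o(1)$, with
$\int_\Omega g_\e=0$. Then $E_\e(\bn_\e,g_\e)\to16\,c_0\,l$ as $\e\to0$.
Moreover, after suitable translations in $x$,
\[
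 (\bn_\e,g_\e)\to\big((-g_*',0,A),\,g_*\big)
 \quad\text{in }L^2(\Omega)\times W^{1,2}(\Omega),
\]
where $g_*(x)=a(l/2-|x|)$ for $|x|\le l$.
\end{theorem}

\begin{proof}
A periodic sawtooth has at least two corners per period. If it has exactly two
and mean zero, it is a translate of $g_*/a$. Hence $\min E_0=8l\gamma=16c_0l$.
By Lemmas~\ref{lem:lsc} and \ref{lem:rec}, the energies tend to this value, and
every sequence $\e_j\to0$ has a subsequence along which $(\bn_\e,g_\e)$
converges to a translate of the stated limit. So the distance to the set of
translates tends to zero.
\end{proof}

One may take $\cY'=\cY$, or the pairs that are also periodic in $z$. Taking the
pairs independent of $z$ gives \cite[Theorem 2.1]{GGJ}.

\section{Anchored layers}\label{sec:anch}
We now minimize $E_\e$ in
\[
 \cY_0=\{(\bn,g)\in\cY:\ g=0\text{ and }\bn=\be_3\text{ at }z=\pm1\}.
\]
Minimizers exist by the direct method. We allow $\sigma$ to vary with $\e$, and
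set
\begin{equation}\label{lambda}
 \lambda=\Big(\frac{\gamma\e}{Ba^2}\Big)^{1/3},\qquad \eta=\frac\lambda a .
\end{equation}
The number $\eta^3=\bar\gamma\e/(\sqrt A\,Ba^2)$ is comparable to
$\e(\sigma^{-2}+\sigma^{1/2})$. Thus $\eta\to0$ means precisely that
$\e^{1/2}\ll\sigma\ll\e^{-2}$.

The limit problem is that of Kohn and M\"uller \cite{KM}. Let
$R_L=(0,L)\times(-1,1)$, with coordinates $(X,z)$. If $u\in W^{1,2}(R_L)$ and
$u(\cdot,z)$ is a sawtooth for a.e.\ $z$, let
\[
 \cK_L(u)=\int_{R_L}u_z^2\,dX\,dz+\int_{-1}^1N_u(z)\,dz .
\]
Let $\cS_L$ be the set of such $u$ with $\cK_L(u)<\infty$ and $u=0$ at
$z=\pm1$, and let $k(L)=\inf_{\cS_L}\cK_L$. By restriction, $k$ is
superadditive. By repeated even reflection in $X$, $k(iL)\le i(k(L)+2)$ for
every positive integer $i$. Therefore
\begin{equation}\label{K}
 K=\lim_{L\to\infty}\frac{k(L)}L\quad\text{exists, and}\quad
 KL-2\le k(L)\le KL .
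\end{equation}
The scaling law of \cite{KM} says that $0<K<\infty$; see also
Remark~\ref{rem:K}.

Given $(\bn,g)\in\cY_0$ and a base point $(x_0,y_0)\in\TT$, we define on
$D_L=(0,L)\times(0,1)\times(-1,1)$ the rescaled displacement and energy density
\begin{equation}\label{blowup}
 u(X,y,z)=\frac{g(x_0+\lambda X,y_0+y,z)}{a\lambda},\qquad
 \hat e(X,y,z)=\frac\lambda\gamma\,e_\e(x_0+\lambda X,y_0+y,z).
\end{equation}

\begin{theorem}\label{thm:anch}
Let $\e_j,\sigma_j>0$ be such that $\eta_j\to0$, and let $(\bn_j,g_j)$ be
minimizers in $\cY_0$.
\begin{enumerate}
\item[(i)] The minimal energy satisfies
\[
 E_{\e_j}(\bn_j,g_j)=4l^2\,\big(K+o(1)\big)\,\frac{\gamma_j}{\lambda_j}.
\]
In particular, for fixed $\sigma$,
$\displaystyle\lim_{\e\to0}\e^{1/3}\min_{\cY_0}E_\e
=4l^2K\,(4c_0^2Ba^2)^{1/3}$.
\item[(ii)] Let $0<\delta<1$ and $L\ge1/\delta$. For large $j$ there are sets
$G_j\subset\TT$, with $|G_j|\ge(1-\delta)|\TT|$, that have the following
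property. For any base points in $G_j$, the rescaled displacements $u_j$ and
their derivatives $\partial_Xu_j$ are precompact in $L^2(D_L)$. Every limit $u$
has $u(\cdot,y,\cdot)\in\cS_L$ for a.e.\ $y$, and
\begin{gather}
 \int_0^1\cK_L(u(\cdot,y,\cdot))\,dy+\int_{D_L}u_y^2\le k(L)+\frac3\delta,
 \label{almostmin}\\
 \bigg|\frac1{2L}\int_{-1}^1\!\int_0^1N_u\,dy\,dz-\frac K3\bigg|
 \le\frac C{\sqrt{\delta L}}.\label{corners}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{proof}
We use Lemmas~\ref{lem:lsc2} and \ref{lem:rec2} below. Fix $L$, and let
$m_j(x_0,y_0)=\int_{D_L}\hat e_j$. The mean of $m_j$ over $\TT$ is
$L\lambda_jE_{\e_j}(\bn_j,g_j)/(4l^2\gamma_j)$. Lemma~\ref{lem:lsc2} gives
$\inf m_j\ge k(L)-o(1)$. Letting $L\to\infty$ proves the lower bound in (i).
The upper bound is Lemma~\ref{lem:rec2}.

By (i) and \eqref{K}, the mean of $m_j$ is at most $k(L)+2+o(1)$. By
Chebyshev's inequality, $G_j=\{m_j\le k(L)+3/\delta\}$ has the required measure
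for large $j$. Lemma~\ref{lem:lsc2} then gives compactness and
\eqref{almostmin}.

To prove \eqref{corners}, let $U=\int_{D_L}u_z^2$ and $V=\iint N_u$, so that
$U+V\le KL+3/\delta\le CL$. For $r>0$ the sections of $ru(X/r,y,z)$ belong to
$\cS_{rL}$. Hence $r^3U+V\ge KrL-2$, and
\[
 (r^3-1)U\ge(r-1)KL-5/\delta .
\]
The choices $r=1\pm\frac12(\delta L)^{-1/2}$ give
$|U-KL/3|\le C\sqrt{L/\delta}$. Since $|U+V-KL|\le3/\delta$, we obtain
\eqref{corners}.
\end{proof}

\begin{remark}\label{rem:branch}
By (i) and \eqref{basic}, $\|g_j\|_{L^2}\le Cla_j\lambda_j$ for large $j$. So
the displacement tends to zero, and the conclusion of Theorem~\ref{thm:free}
fails in $\cY_0$. By \eqref{corners}, the mean distance between the corners of
the limit patterns is $3\lambda/K$ in the original variables. These patterns
must branch. Indeed, every $u\in\cS_L$ satisfies
\begin{equation}\label{branch}
 \frac{L^3}{12(N_u(z)+1)^2}\le\int_0^Lu(X,z)^2\,dX\le(1-|z|)\int_{R_L}u_z^2,
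\end{equation}
so $N_u(z)\to\infty$ as $z\to\pm1$.
\end{remark}

\begin{lemma}[Compactness and lower semi-continuity]\label{lem:lsc2}
Let $\eta_j\to0$. Let $u_j,\hat e_j$ be obtained by \eqref{blowup} from any
pairs in $\cY_0$ and any base points, and suppose that $\int_{D_L}\hat e_j$ is
bounded. Then, along a subsequence, $u_j\to u$ and $\partial_Xu_j\to u_X$ in
$L^2(D_L)$, where $u(\cdot,y,\cdot)\in\cS_L$ for a.e.\ $y$ and
\[
 \liminf_{j\to\infty}\int_{D_L}\hat e_j\ge
 \int_0^1\cK_L(u(\cdot,y,\cdot))\,dy+\int_{D_L}u_y^2 .
\]
\end{lemma}

\begin{proof}
We omit the index $j$ and assume $\eta\le1$. By \eqref{lambda},
$\e e_\e/B=a^4\eta^2\hat e$. So \eqref{basic} shows that $|g_x+n_1|$,
$|\nabla'g|$ and $|\bv|$ are at most $a^2\eta\sqrt{\hat e}$, and that
\[
 |\nabla'u|^2\le\hat e,\qquad |n_1/a-s|\le2\eta\sqrt{\hat e},\qquad
 |u_X+s|\le3\eta\sqrt{\hat e}.
\]
As $u=0$ at $z=\pm1$, the sequence is bounded in $W^{1,2}(D_L)$, and its weak
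limits vanish there. In the variables $(X,y,z)$, the field
$Z=(\Sigma_1,\lambda\Sigma_2,\lambda\Sigma_3)/\gamma$ satisfies
$|\dv Z|\le\hat e$. From \eqref{calbounds} and $a^3\le C\gamma$ we get
\[
 |Z-\tfrac12s\be_1|\le\frac C{a^2}\Big(|\bv|+|\nabla'g|
 +\lambda|g_x+n_1|+\lambda|n_1|\Big)\le C\eta\,(1+\sqrt{\hat e}).
\]
Now apply Proposition~\ref{prop:cpt} with $f=\hat e$.
\end{proof}

\begin{lemma}[Construction]\label{lem:rec2}
If $\eta\to0$, then
$\displaystyle\limsup\frac{\lambda}{4l^2\gamma}\min_{\cY_0}E_\e\le K$.
\end{lemma}

\begin{proof}
We may assume that $a\to a_*\in[0,1]$. Fix $\delta>0$ and a profile $T$ with
$J_{a_*}(T)\le(1+\delta)\bar\gamma(a_*)$. Constants $C_T$ depend only on $T$.
Fix $L\ge1$. Lemma~\ref{lem:approx} provides a small $\rho\le1/L$ and a
continuous, piecewise affine $\tilde u$ on $\overline{R_L}$ with
$|\tilde u_X|=1$, $\cK_L(\tilde u)\le k(L)+1$, and
\[
 \tilde u=\pm\dist(X,\rho^2\Z)\qquad\text{for }\pm z\ge1-2\rho^3 .
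\]

Our competitors have the form $g=a\lambda u$ and
$\bn=(at,0,\sqrt{1-a^2t^2})$, where $u$ and $t$ are functions of $X=x/\lambda$
and $z$. Let $\hat\omega=\omega/\lambda=AB\eta^2/\bar\gamma(a)$, and let
$\xi=X/\hat\omega$, $\zeta=z/(\eta\hat\omega)$. Then \eqref{e2} becomes
\begin{multline}\label{ehat}
 \hat e=\frac1{\bar\gamma(a)\hat\omega}\bigg[
 \frac{t_\xi^2+a^2t_\zeta^2}{1-a^2t^2}
 +\Big(\frac{1-t^2}{\sqrt{1-a^2t^2}+A}+A\eta u_z\Big)^2\\
 +AB\eta^2u_z^2+\frac A{a^2}(u_X+t)^2\bigg].
\end{multline}
Set
\[
 S(q)=\big(1+A^2(2\eta q-a^2\eta^2q^2)\big)^{1/2},\qquad
 q_*=\frac1{(1+A)\eta}.
\]
Then $1-a^2S(q)^2=A^2(1-a^2\eta q)^2$. We have $S(0)=1$, $S(q)=1+O(\eta)$ for
fixed $q$, and $0<S\le1$ on $[-q_*,0]$. For such $q$,
\begin{equation}\label{bulk}
 \hat e=u_z^2\quad\text{on any open set where }u_z=q
 \text{ and }u_X=-t=\pm S(q).
\end{equation}
We first build a piecewise affine $u^0$ whose slopes obey this relation exactly,
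except on small facets at the plates. Then we smooth it.

\smallskip\noindent\emph{Step 1: the interior.}
Extend $\tilde u$ by even reflection to $-1\le X\le L+1$, and let
$\ell_i=\pm X+q_iz+p_i$ be its distinct affine pieces. A continuous piecewise
affine function on a convex domain is a maximum of minima of its affine pieces
\cite{Ov}. In such a formula for $\tilde u$, replace each $\ell_i$ by
$\pm S(q_i)X+q_iz+p_i$, and call the result $u^\eta$. The number of edges of
$u^\eta$ is bounded independently of $\eta$.

Two distinct $\ell_i$ with the same $X$-slope agree at no more than one height.
Let $\mathcal Z$ be the finite set of these heights, together with
$\pm(1-\rho^3)$. At a point whose height is not in $\mathcal Z$, at most two of
the $\ell_i$ take the value of $\tilde u$, and if there are two, their
$X$-slopes are opposite. Near this point the max-min formula reduces to one of
them, to their minimum, or to their maximum. For small $\eta$ the reduction is
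the same for $\tilde u$ and $u^\eta$. So, outside any fixed neighborhood of the
heights in $\mathcal Z$, the edges of $u^\eta$ are those of $\tilde u$ displaced
by $O(\eta)$, and they stay a fixed distance apart.

Choose $z_1\in(1-2\rho^3,1-\rho^3)$ with $\pm z_1\notin\mathcal Z$. Near these
two heights the relevant pieces have $q_i=0$, so $u^\eta=\tilde u$ there for
$0\le X\le L$. Set $u^0=u^\eta$ for $|z|\le z_1$, and $u^0=\tilde u$ for
$z_1\le|z|\le1-\rho^3$.

\smallskip\noindent\emph{Step 2: the plates.}
We use a max-min version of the self-similar refinement of \cite{KM}. Write
$\bar z=1+z$, and let $i_*$ be the largest integer with $2^{i_*}\le q_*$. For
$0\le i\le i_*$ put
\[
 V_i=-2^i\bar z-4^{-i}-S(-2^i)\dist(X,4^{-i}\Z).
\]
For $0\le\bar z\le\rho^3$ define
\[
 u^0=\max\big\{-\dist(X,\rho^2\Z),\ -q_*\bar z,\ V_0,\dots,V_{i_*}\big\}.
\]
Then $u^0=0$ at $\bar z=0$. At $\bar z=\rho^3$ we have
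$2^i\bar z+4^{-i}\ge\rho^2$ for all $i$, and $q_*\bar z\ge\rho^2$ for small
$\eta$. So $u^0$ is continuous across this height. Near the upper plate set
$u^0(X,z)=-u^0(X,-z)$.

Divide $\{0\le\bar z\le\rho^3\}$ into its intersections with the strips
$8^{-i-1}\le\bar z\le8^{-i}$, $i<i_*$, and $0\le\bar z\le8^{-i_*}$. Only indices
with $\eta\le2^{-i}\le2\rho$ occur. In strip $i$ we have
$u^0\ge V_i\ge-\frac52\,4^{-i}$. Hence $V_m$ can attain the maximum there only
if $i\le m\le i+4$, and $-q_*\bar z$ only if $q_*\le20\cdot2^i$. It follows that
in strip $i$
\begin{equation}\label{strip}
 \begin{gathered}
 |u^0_z|\le20\cdot2^i,\text{ and the edges of }u^0\text{ consist of at most }
 CL4^i\\ \text{segments of width at most }4^{-i}
 \text{ and height at most }8^{-i}.
 \end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 3: smoothing.}
Let $t^0=-u^0_X$, with one exception: if $\sigma>1$, let $t^0=1$ on the flat
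facets, where $\nabla u^0=(0,-q_*)$. In both cases \eqref{ehat} gives
$\hat e\le8q_*^2$ for the pair $(u^0,t^0)$ on the flat facets. For small $\eta$
we have $\eta|u^0_z|\le1$, and $M=\max|t^0|$ satisfies $M\le2$ and $aM<1$.

Let $L'=l/(\lambda\lceil l/(\lambda L)\rceil)$, so that $L'\le L$ and $L'\to L$.
Restrict $u^0$ and $t^0$ to $R_{L'}$. Extend them across the vertical sides,
$u^0$ evenly and $t^0$ oddly, to $2L'$-periodic functions. Extend both oddly
across $z=\pm1$. Let $u$ and $t$ be their convolutions, in the variables
$(\xi,\zeta)$, with $\varrho=\frac14T'(\xi)T'(\zeta)$. Then $u=t=0$ at $z=\pm1$,
and $2\lambda L'$ divides $2l$. So $(\bn,g)\in\cY_0$, and
\[
 \frac{\lambda}{4l^2\gamma}E_\e(\bn,g)=\frac1{L'}\int_{R_{L'}}\hat e .
\]

We claim that $\hat e\le C_T/\hat\omega$ everywhere. Since $T'$ is smooth,
nonnegative and compactly supported, $T''^2\le C_TT'$. The Cauchy-Schwarz
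inequality therefore gives
\[
 t_\xi^2+t_\zeta^2\le\Big(\int\frac{|\nabla\varrho|^2}{\varrho}\Big)
 \big(\varrho*(t^0)^2-t^2\big)\le C_T(M^2-t^2)\le C_TM^2(1-a^2t^2).
\]
The fraction in the second term of \eqref{ehat} equals $(n_3-A)/a^2$, so its
modulus is at most $\min\{3/A,1/a^2\}\le C$. The third term is at most $1$. The
last term vanishes if $\sigma\le1$ and is bounded if $\sigma>1$. This proves the
claim.

\smallskip\noindent\emph{Step 4: the energy.}
Count the sides of $R_{L'}$ among the edges. Let $\mathcal N$ be the union of
the rectangles with half sides $\xi_0\hat\omega$ and $\xi_0\eta\hat\omega$
centered at points of the edges. Outside $\mathcal N$ we have
$(u,t)=(u^0,t^0)$. By \eqref{bulk}, \eqref{strip} and the bound on the flat
facets, the integral of $\hat e$ outside $\mathcal N$ is at most
\[
 \int_{R_L}\tilde u_z^2+o(1)+CL\sum_{2^{-i}\le2\rho}4^i8^{-i}
 \le\int_{R_L}\tilde u_z^2+C+o(1).
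\]

By the claim, the part of $\mathcal N$ around a segment of width $\Delta X$ and
height $\Delta z$ contributes at most
\begin{equation}\label{crude}
 C_T(\Delta z+\eta\,\Delta X+\eta^3).
\end{equation}
For the segments in \eqref{strip} this is at most $C_T8^{-i}$, so together they
contribute at most $C_TL\rho\le C_T$. The sides of $R_{L'}$, and the edges
created by the reflection in Step 1, contribute at most $C_T+o(1)$. The parts of
the interior edges within distance $r$ of the heights in $\mathcal Z$ contribute
$O(r)+o(1)$, by \eqref{crude} again.

Each remaining edge is isolated and has slope $d\xi/d\zeta=O(\eta)$. On its two
sides $t^0=\pm1+O(\eta)$ and $\eta u^0_z=O(\eta)$, and near it $u_X+t=0$. So,
with $\xi$ measured from the edge, $t\to\pm T(\xi)$ in $C^1$, and
$t_\zeta\to0$. By \eqref{ehat} and dominated convergence, the contribution of
this edge per unit height tends to $J_{a_*}(T)/\bar\gamma(a_*)\le1+\delta$.

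Adding these estimates, and letting $\eta\to0$ and then $r\to0$, we find
\[
 \limsup\frac{\lambda}{4l^2\gamma}\min_{\cY_0}E_\e
 \le\frac{(1+\delta)(k(L)+1)+C_T}{L}.
\]
It remains to let $L\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{remark}
Statement (i) fails for $\sigma\gg\e^{-2}$. In that range $\lambda\to\infty$,
while the condition $\bn=\be_3$ at the plates forces
$\int(\e|\bv_z|^2+\sigma|\bv|^2/\e)\,dz$ to be at least of order $\sqrt\sigma$,
which is the order of $\gamma$. We do not know the behavior of the minimal
energy in the range $\e\ll\sigma\ll\e^{1/2}$, which lies between the onset of
undulations and Theorem~\ref{thm:anch}.
\end{remark}

\section{Appendix}
\subsection{The calibration}\label{app:cal}
The calibration depends on a parameter $\mu$, which we choose as
\[
 \mu=\tfrac12\ \text{ if }B\le\tfrac25,\qquad
 \mu=\tfrac14\ \text{ if }\tfrac25<B\le\tfrac35,\qquad
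 \mu=0\ \text{ if }B>\tfrac35 .
\]
Set
\[
 d=B\Big(1-\frac{\mu A}{2(1-\mu)}\Big)\in\Big[\frac B2,B\Big],\qquad
 b=\frac{\mu\alpha}{\sqrt A}.
\]
Let $Q$ be the odd function on $[-\alpha,\alpha]$ with
$Q(\theta)=((1-\mu)\sin\theta-d\theta)_+$ for $\theta\ge0$. We will use
\begin{equation}\label{alpha}
 2B\le\alpha^2\le2B+B^2/2 .
\end{equation}
This holds because $\alpha^2=4\arcsin^2\sqrt{B/2}$ is a power series in $B$ with
positive coefficients, whose first term is $2B$ and whose sum at $B=1$ is
$\pi^2/4<5/2$.

\begin{lemma}\label{lem:scalar}
We have $b^2\le B$ and $b^2(2+A)\le1$. For $|\theta|\le\alpha$,
\begin{gather}
 |Q|\le A|\sin\theta|,\qquad 0\le(1-\mu)\cos\theta-Q'\le d,\label{Q1}\\
 Q^2\le d\,(\cos^2\theta-\mu A\theta^2).\label{Q2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{alpha}, $b^2/B\le\mu^2(2+B/2)/(1-B)$. For $\mu=1/2$ this is at most
$11/12$, while $B(2+A)\le26/25$. For $\mu=1/4$ it is at most $23/64$, while
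$B(2+A)\le36/25$. The bounds on $b$ follow.

Let $\theta>0$. Since $B-d\le\mu$, we have
$Q\le(1-\mu-d)_+\sin\theta\le A\sin\theta$. The function
$(1-\mu)\cos\theta-Q'$ equals $d$ where $Q>0$. Where $Q=0$ it equals
$(1-\mu)\cos\theta\le(1-\mu)\sin\theta/\theta\le d$. This proves \eqref{Q1}.

In particular $Q'\ge-d$ and $0\le Q\le\sin\theta\cos\theta$. So
$Q^2+d\sin^2\theta+d\mu A\theta^2$ is nondecreasing on $[0,\alpha]$, and it is
enough to prove \eqref{Q2} at $\theta=\alpha$. By \eqref{alpha} and
$\sin\alpha\le\sqrt{2B}\,(1-B/4)$, this follows from
\begin{equation}\label{poly}
 2\Big((1-\mu)\Big(1-\frac B4\Big)-d\Big)_+^2
 \le\frac dB\,(1-B)\Big(1-B-\mu\Big(2B+\frac{B^2}2\Big)\Big).
\end{equation}
If $\mu=0$, then $d=B\ge3/5$, and \eqref{poly} holds because
$1-\frac54B\le\frac58(1-B)$. In the other two cases we drop the positive part
and subtract the left side from the right side. If $\mu=1/2$, then
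$d=B(1+B)/2$ and the difference is
\[
 \frac B{32}\,(8-13B-8B^2-12B^3).
\]
The bracket is decreasing and equals $0.752$ at $B=2/5$. If $\mu=1/4$, then
$d=B(5+B)/6$ and the difference is
\[
 \frac1{1152}\,(-336+1320B-985B^2-400B^3-40B^4).
\]
The bracket is concave, and it equals $7.776$ at $B=2/5$ and $9.816$ at $B=3/5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cal}]
\emph{Step 1: definitions.} We use spherical coordinates about the direction of
the field. Write $\bn=(\sin\theta,c\,\br)$ with $|\theta|\le\pi/2$, and
\begin{gather*}
 c=\cos\theta,\qquad \br=(\sin\psi,\cos\psi),\qquad
 \bt=(\cos\psi,-\sin\psi),\\
 w=c-A,\qquad m=1-\cos\psi .
\end{gather*}
Then $\bv=c\br-A\bk$ and $\sigma|\bv|^2=\sigma w^2+2Bcm$. In the band
$|\theta|\le\alpha$, let $\kappa=\mu\sqrt A\,\theta$ and
$\bq=(1-\mu)\bk+\mu\br$, and define
\[
 P=\sqrt A\,\theta\,\bq,\qquad
 \Psi=\frac2{\sqrt A}(\sin\theta-A\theta)+2\big(A\kappa-\sqrt A\,Q(\theta)\big)m .
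\]
In the caps $\pm\theta\ge\alpha$, with $\beta=A^{-3/2}Q(\alpha)$, define
\[
 P=\pm\big(\sqrt A\,\alpha\,\bk+b\bv\big),\qquad
 \Psi=\pm\big(c_0+(b-\beta)|\bv|^2\big).
\]
The definitions agree at $|\theta|=\alpha$, where $\bv=A(\br-\bk)$ and
$|\bv|^2=2A^2m$. Finally, with $\chi_\alpha$ the truncation at $\pm\alpha$, let
\[
 \Lambda=2\sqrt A\int_0^\theta\chi_\alpha(\vartheta)\cos\vartheta\,d\vartheta .
\]
These maps are continuous, and smooth on each of finitely many closed zones of
latitude. Since $\nabla n_1=0$ a.e.\ on each level set of $n_1$, the chain rule
holds a.e., with either one-sided formula on the boundaries of the zones.

We check \eqref{calbounds}. The bounds on $P$ and $\Lambda$ follow from
$\alpha\le\pi a/2$ and $b\le\sqrt B\le a$. In the band,
\[
 \Big|sc_0-\frac2{\sqrt A}(\sin\theta-A\theta)\Big|
 \le\frac{2\alpha w}{\sqrt A}\le C\frac{c_0}{a^2}|\bv|,
\]
and the other term of $\Psi$ is at most $CaAm\le Ca|\bv|$ in modulus, by
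\eqref{Q1}. In the caps $|\bv|\le2A$ and $b+\beta\le Ca/\sqrt A$, so
$|\Psi-sc_0|\le Ca|\bv|$. Since $a^3\le Cc_0$, this proves \eqref{calbounds}.

\smallskip\noindent\emph{Step 2: reduction to a pointwise inequality.}
Let $h_1=g_x+n_1$ and $h'=\nabla'g+\bv$, and write $P$ for $P(\bn)$, and so on.
The second derivatives of $g$ cancel in $\dv\Sigma$, leaving
\[
 \dv\Sigma=\Psi_x+2P_x\cdot(h'-\bv)-2h_1\dv'P-2P\cdot\nabla'n_1+\Lambda_z .
\]
This is clear for smooth $g$, and follows for $g\in W^{1,2}$ by approximation.
We estimate the right side pointwise. It is linear in $\nabla\bn$. Replacing
$\nabla\bn$ by $\pm\e\nabla\bn$, we only need to prove $\dv\Sigma\le e_\e$ for
$\e=1$. Minimizing in $h_1$ and $h'$ gives
$e_1-\dv\Sigma\ge I_1+I_2+\sigma|\bv|^2$, where
\begin{align*}
 I_1&=|\bn_x|^2-|P_x|^2+2\bv\cdot P_x-\Psi_x,\\
 I_2&=|\nabla'\bn|^2-(\dv'P)^2+2P\cdot\nabla'n_1-\Lambda_z .
\end{align*}
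It remains to show that $I_1+I_2+\sigma|\bv|^2\ge0$.

\smallskip\noindent\emph{Step 3: the band.}
Let $\nu=\mu(1-\mu)$. Then
\[
 |\br-\bk|^2=2m,\qquad |\bq|^2=1-2\nu m,\qquad
 \bq\cdot(\br-\bk)=-(1-2\mu)m .
\]
We have $I_2=|Y|^2-(U\cdot Y)^2+2V\cdot Y$, with the vectors in $\R^4$
\[
 Y=(\nabla'\theta,\,c\nabla'\psi),\qquad
 U=\Big(\sqrt A\,\bq,\,\frac\kappa c\,\bt\Big),\qquad
 V=\big(\kappa c\,(\br-\bk),\,0\big).
\]
Since $\kappa^2/c^2\le b^2\le B$, we have $1-|U|^2\ge2A\nu m$. If $\mu m=0$,
then $V=0$ and $I_2\ge0$. Otherwise, minimizing in $Y$ and using
$4\nu+(1-2\mu)^2=1$, we get
\[
 I_2\ge-|V|^2-\frac{(U\cdot V)^2}{1-|U|^2}\ge-\frac{\kappa^2c^2m}{2\nu}
 =-\frac{\mu A}{2(1-\mu)}\,\theta^2c^2m .
\]
Now $\theta^2c\le\theta^2\cos^2(\theta/2)\le4\sin^2(\theta/2)\le2B$. So in all
cases $I_2\ge-2(B-d)cm$, that is,
\begin{equation}\label{I2}
 I_2+\sigma|\bv|^2\ge\sigma w^2+2dcm .
\end{equation}

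Next let $p=\sqrt A\,\theta_x$, so that $|\bn_x|^2=(1+\sigma)p^2+c^2\psi_x^2$.
Since
\[
 P_x=(1-\mu)\,p\bk+\mu\,(p\br+\sqrt A\,\theta\psi_x\bt),
\]
convexity gives $|P_x|^2\le p^2+\mu A\theta^2\psi_x^2$. Also,
\begin{align*}
 2\bv\cdot P_x&=2wp-2(1-\mu)cmp+2A(\kappa m)_x,\\
 \Psi_x&=2(1+\sigma)wp+2A(\kappa m)_x-2Q'mp-2\sqrt A\,Q\sin\psi\,\psi_x .
\end{align*}
Let $\bar d=(1-\mu)c-Q'$, which lies in $[0,d]$ by \eqref{Q1}. With \eqref{I2}
we obtain
\begin{multline*}
 I_1+I_2+\sigma|\bv|^2\ge\big[\sigma(p-w)^2-2\bar d\,mp+2dcm\big]\\
 +2\sqrt A\,Q\sin\psi\,\psi_x+(c^2-\mu A\theta^2)\psi_x^2 .
\end{multline*}
Minimize the bracket in $p$, and use $w\ge0$ and
$\bar d^2/\sigma\le dB/\sigma=Ad$. This shows that the bracket is at least
\[
 -\bar d^2m^2/\sigma-2\bar d\,mw+2dcm\ge Ad\,(2m-m^2)=Ad\sin^2\psi .
\]
What remains is a quadratic form in $(\sqrt A\sin\psi,\psi_x)$, and it is
nonnegative by \eqref{Q2}.

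\smallskip\noindent\emph{Step 4: the caps.}
Here $c\le A$. Since $\nabla\bn=0$ a.e.\ on $\{c=0\}$, we may assume $c>0$. By
\eqref{Q2} and $2\mu\le1$, we have
$\beta^2\le\frac dA(1-2b^2)\le\frac dA(1-b^2)^2$. Hence
\[
 I_1\ge(1-b^2)|\bv_x|^2-2\beta|\bv||\bv_x|\ge-\frac dA(1-b^2)|\bv|^2 .
\]
For $I_2$ we use $|\dv'\bv|\le|\sin\theta||\nabla'\theta|+c|\nabla'\psi|$, which
gives
\[
 b^2(\dv'\bv)^2\le\frac{b^2}{1-b^2}\sin^2\theta\,|\nabla'\theta|^2
 +c^2|\nabla'\psi|^2 .
\]
By Lemma~\ref{lem:scalar}, $b^2/(1-b^2)\le1/(1+A)$. Moreover
$1-\sin^2\theta/(1+A)\ge c^2/A$, because $c\le A$. Therefore
\[
 I_2\ge\frac{c^2}A|\nabla'\theta|^2-2bc\,|\bv||\nabla'\theta|
 \ge-Ab^2|\bv|^2 .
\]
Finally, by \eqref{alpha}, $4\mu(1-\mu)\le1$, $d\ge B/2$ and
$b^2\ge2\mu^2B$,
\[
 Ab^2=\mu^2\alpha^2\le2\mu^2B+\frac{\mu^2B^2}2\le\frac{B-d}A+\frac dA\,b^2 .
\]
Thus $I_1+I_2\ge-(B/A)|\bv|^2=-\sigma|\bv|^2$.
\end{proof}

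\subsection{Piecewise affine approximation}

\begin{lemma}\label{lem:approx}
Let $L\ge1$. For every sufficiently small $\rho>0$ there is a continuous
function $\tilde u$ on $\overline{R_L}$, with finitely many affine pieces, such
that $|\tilde u_X|=1$ a.e., $\cK_L(\tilde u)\le k(L)+1$, and
$\tilde u=\pm\dist(X,\rho^2\Z)$ for $\pm z\ge1-2\rho^3$.
\end{lemma}

\begin{proof}
Take $u\in\cS_L$ with $\cK_L(u)\le k(L)+1/2$, and write $N=N_u$. For a set $I$
of heights, let $\cK(I)$ be the energy of $u$ in $(0,L)\times I$. Norms are
those of $L^2(0,L)$. The slices $u(\cdot,z)$ are $1$-Lipschitz, and
\begin{equation}\label{jensen}
 \|u(\cdot,z_1)-u(\cdot,z_0)\|^2\le(z_1-z_0)\int_{z_0}^{z_1}\|u_z\|^2\,dz .
\end{equation}
So they depend continuously on $z$ in the uniform norm. Call $z$ \emph{regular}
if $u(\cdot,z)$ is a sawtooth.

\smallskip\noindent\emph{Step 1: a rough interpolation.}
Place two sawteeth $u_0,u_1$, with $N_0,N_1$ corners, on the horizontal sides of
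a strip of height $H$. Cut the strip vertically at all the corners, cut each
rectangle along a diagonal, and interpolate affinely on the triangles. Each
triangle has a horizontal side, so the $X$-slope is $\pm1$. It also has a
vertical side, on which the $z$-slope is $(u_1-u_0)/H$. Since $u_1-u_0$ is
affine between consecutive cuts, the energy is at most
\begin{equation}\label{rough}
 \frac3H\|u_1-u_0\|^2+H(2N_0+2N_1+1).
\end{equation}
Now let $I$ be an interval with regular endpoints. Divide it into many equal
parts, and choose in each part a regular height at which $N$ does not exceed its
mean over that part. Interpolate between the consecutive slices, including those
at the endpoints. By \eqref{jensen} and \eqref{rough}, the result has energy at
most $6\cK(I)+2|I|$ if the parts are short enough.

\smallskip\noindent\emph{Step 2: a sharp interpolation.}
Fix $\delta>0$ and a regular $z_0$. The corners of $u(\cdot,z_0)$ are strict
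local extrema. So for regular $z$ close to $z_0$, each of them has a nearby
corner of $u(\cdot,z)$ of the same type, and $N(z)\ge N(z_0)$. Suppose that
$z_1>z_0$ is close to $z_0$ and $N(z_1)=N(z_0)$. Then the two slices have the
form $\pm X+p_i$ on corresponding intervals, with the same signs, and these
intervals are close to each other. Interpolate the constants $p_i$ linearly in
$z$, moving the corners so as to keep continuity. The result is piecewise affine
and has $N(z_0)$ corners at each height. On the $i$th facet its $z$-slope is
constant, and equals the difference quotient of $u$ on the common part of the
$i$th intervals. By \eqref{jensen}, its energy is at most
$(1+\delta)\cK((z_0,z_1))$ if $z_1$ is close enough to $z_0$.

All but countably many regular $z_0$ are limits from the right of such heights
$z_1$. Let $z_-<z_+$ be regular. By Vitali's covering theorem, finitely many
disjoint intervals of the above kind cover $(z_-,z_+)$ up to a set of
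arbitrarily small measure. We fill the gaps by Step 1. This gives a piecewise
affine function that agrees with $u$ at $z_\pm$ and has energy at most
$(1+\delta)\cK_L(u)+\delta$.

\smallskip\noindent\emph{Step 3: the ends.}
Choose a regular $z_-\in(-1+3\rho^3,-1+4\rho^3)$ at which $N$ does not exceed
its mean over this interval. Set $\tilde u=-\dist(X,\rho^2\Z)$ for
$z\le-1+2\rho^3$, and use \eqref{rough} to join this function to
$u(\cdot,z_-)$. Since $u(\cdot,-1)=0$, \eqref{jensen} shows that the energy
below $z_-$ is at most $C\cK((-1,-1+4\rho^3))+CL\rho$. This tends to zero with
$\rho$. Treat the upper end in the same way, and apply Step 2 with small
$\delta$ in between.
\end{proof}

\begin{remark}\label{rem:K}
These estimates also recover the bounds $0<K<\infty$ of \cite{KM}. Applying
\eqref{rough} to the sawteeth $\dist(X,4^{-i}\Z)$, placed at the heights
$\pm(1-8^{-i})$ for $i\ge0$, gives $k(L)\le CL$ for $L\ge1$. In the other
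direction, let $u\in\cS_L$ and $U=L^{-1}\int_{R_L}u_z^2$. Then \eqref{branch}
gives $(\cK_L(u)+2)/L\ge U+(3U)^{-1/2}\ge1$.
\end{remark}

\end{document}
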